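\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Lie}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{{\bf \Omega}}
\newcommand{\Ph}{{\bf \Gamma}}

\begin{document}
\title{Mechanics of isolated horizons\\ in general theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first law for rotating weakly isolated horizons is known for Einstein
gravity in every dimension and has been studied for Lovelock gravity. We extend
it to diffeomorphism invariant Lagrangians of the metric with any number of
derivatives. In effective field theory the zeroth and first laws hold to all
orders, with no boundary conditions beyond those of Einstein gravity, and the
entropy and angular momenta are local functionals of the induced metric and the
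rotation potential. At finite couplings the first law is exact in Lovelock
gravity, and in any other theory under a covariant condition on the Ricci
tensor at the horizon. Neither the space-time nor the horizon cuts need have a
Killing vector. We also derive a physical process law on these non-stationary
backgrounds.
\end{abstract}

\section{Introduction}

An isolated horizon describes a black hole which is in equilibrium although its
surroundings need not be. In general relativity a time translation at such a
horizon is generated by a Hamiltonian exactly when the first law of black hole
mechanics holds \cite{AFK,ABL}. Korzy\'nski, Lewandowski and Paw\l{}owski
\cite{KLP} proved this for the vacuum Einstein equations in $N+2$ dimensions. A
negative cosmological constant and several angular momenta were included in
\cite{APV}, and the charges of general horizon symmetries were found in
\cite{CFP,AKKL}. In an effective description of gravity, however, the Einstein
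Lagrangian is only the first term. One would like to know whether the framework
survives the addition of the others.

For Killing horizons the first law holds in every diffeomorphism invariant
theory \cite{Wald,IW}. Its dynamical versions \cite{HWZ,VY} still require a
stationary background. For isolated horizons the results known to us concern
special Lagrangians with second order field equations. They cover non-minimally
coupled scalars \cite{ACS}, non-rotating horizons in Einstein--Gauss--Bonnet
gravity \cite{LB}, rotating ones in five dimensions \cite{EGB} (where Lovelock
expressions are also indicated), and Lovelock gravity on a restricted phase
space \cite{BN}. The Lovelock boost charge was obtained in \cite{CDGG}. The
difficulty with a general Lagrangian is that its symplectic potential contains
arbitrarily many transversal derivatives of the metric. The isolation conditions
do not mention these derivatives, and they depend on time when radiation is
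present.

In this work the Lagrangian $L$ is any smooth function of finitely many complete
contractions of the Riemann tensor and its covariant derivatives, formed with
the metric and the volume form. The dimension is $N+2\geq4$. We treat three
cases.
\begin{itemize}
\item[(E)] {\it Effective theories.} Here $L=C(R-2\Lambda)+\lambda
L_1+\lambda^2L_2+\dots$ with arbitrary $L_i$ and $C=1/16\pi G$. Fields are power
series in $\lambda$, and equations hold modulo $\lambda^n$ for an arbitrary
fixed $n$. Exact Einstein gravity is the case $n=1$.
\item[(L)] {\it Lovelock theories} with arbitrary finite couplings.
\item[(G)] {\it General theories} with finite couplings. In this case only, we
add a boundary condition: the components of positive boost weight of the Ricci
tensor and of its covariant derivatives vanish on the horizon.
\end{itemize}
In each case we prove that the symplectic flux through a weakly isolated horizon
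integrates to a boundary term, and that the evolution along a vector field $X$
is Hamiltonian if and only if
\be\label{intro}
\delta H_\Delta=\frac{\kappa^{(X)}}{2\pi}\,\delta S+\sum_i\Omega^{(X)}_i\,\delta J_i
\ee
for some function $H_\Delta$. Here $S$ is the Wald entropy of any cut. The $J_i$
are conserved angular momenta associated with arbitrary vector fields on the
cut. Extremal horizons and all compact topologies are allowed. The main new
results are cases (E) and (G). Case (L), which overlaps with the papers above,
follows from the same argument and yields a closed formula for $J_i$.

The geometric tools are adapted from earlier work. Solving the field equations
recursively off a null surface is a classical method \cite{MI,LP,MS}. Boost
weight counting is used in \cite{IW,Wall,HKR}, and in \cite{BBDK} it gives the
zeroth law for Killing horizons in effective theories. Our Section
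\ref{sec:zeroth} is a version, for non-expanding horizons, of the on-shell
elimination of derivatives by Hollands, Kov\'acs and Reall \cite{HKR}. A related
statement for linear perturbations of a bifurcate Killing horizon appears in
\cite{KTZ}. We give a complete proof of the version we need.

\section{Weakly isolated horizons}

Small Latin indices $a,b,c,\dots$ refer to space-time and capital ones to a cut
of the horizon. A {\it natural tensor} is a finite sum of contractions of the
metric, the volume form, the curvature and its covariant derivatives, with
scalar coefficients of the same kind as $L$.

\subsection{Non-expanding horizons}

A {\it non-expanding horizon} (NEH) is a null hypersurface
$\Delta\cong\hat\Delta\times[0,1]$ whose induced metric $q$ is Lie dragged by the
null normals $l$. The space of generators $\hat\Delta$ is a closed connected
$N$-manifold. By the Raychaudhuri equation, $\Lie_lq=0$ is equivalent to
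vanishing expansion together with $R_{ab}l^al^b\geq0$. For Einstein gravity this
is the definition of \cite{KLP}. The {\it rotation potential} $\omega$ is defined
by $\nabla_Yl=\omega(Y)\,l$ for $Y$ tangent to $\Delta$, and the {\it surface
gravity} is $\kappa=\omega(l)$. A rescaling of $l$ changes $\omega$ by an exact
form.

An affine parameter $V$ on the generators determines Gaussian null coordinates
\cite{MI}, in which $\Delta=\{\rho=0\}$ and
\be\label{gnc}
g=2\,dV d\rho+\rho^2\alpha\,dV^2+2\rho\,\beta_A\,dVdx^A+\mu_{AB}\,dx^Adx^B .
\ee
We write $f^{(k)}(V,x)$ for the coefficient of $\rho^k$ in the Taylor series of a
function $f$ at $\Delta$. The NEH condition says that $q=\mu^{(0)}$ does not
depend on $V$. The rotation potential of $\pa_V$ is
$\hat\omega=-\frac12\beta^{(0)}_Adx^A$.

\subsection{Weak isolation}

A {\it weakly isolated horizon} (WIH) is a NEH with a normal $l$, given up to a
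constant factor, such that $\Lie_l\omega=0$ and $\kappa$ is constant. In case (E)
the constancy of $\kappa$ will follow from the other conditions.

Let $l=\pa_v$ on $\Delta$. Then
\be\label{Vv}
V=\int_0^v e^{\kappa v'}dv'
\ee
is an affine parameter. In terms of $v$ and $r=\rho\,e^{\kappa v}$ the metric reads
\be\label{wih}
g=2\,dv\,dr+(r^2\alpha-2\kappa r)\,dv^2+2r\beta_A\,dv\,dx^A+\mu_{AB}\,dx^Adx^B ,
\ee
and
\be\label{l}
l=\pa_v=(1+\kappa V)\,\pa_V-\kappa\rho\,\pa_\rho,\qquad
dv\wedge dr=dV\wedge d\rho,\qquad \omega=\kappa\,dv+\hat\omega .
\ee
These formulas are smooth in $\kappa$, also at $\kappa=0$. Weak isolation amounts
to
\be\label{bc}
\pa_V\mu^{(0)}_{AB}=0,\qquad\pa_V\beta^{(0)}_A=0 .
\ee
Thus $q$, $\hat\omega$ and $F=d\hat\omega$ are tensors on $\hat\Delta$.

\subsection{Aligned horizons}\label{sec:aligned}

For an integer $w$, let $\cO_w$ be the set of functions $f$ such that every
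$f^{(k)}$ is a polynomial in $V$ of degree at most $k+w$. A polynomial of negative
degree is zero. Clearly
\be\label{rules}
\cO_w\cO_{w'}\subset\cO_{w+w'},\quad \pa_V\cO_w\subset\cO_{w-1},\quad
\pa_\rho\cO_w\subset\cO_{w+1},\quad \pa_A\cO_w\subset\cO_w .
\ee
A smooth function of elements of $\cO_0$ is again in $\cO_0$, as one sees by
expanding it about their $V$-independent values on $\Delta$. The coefficients of
$V^{k+w}\rho^k$ will be called the {\it leading coefficients} of $f\in\cO_w$. In
each of these operations the leading coefficients of the result depend only on
those of the arguments.

The {\it boost weight} of a component of an indexed quantity is the number of
its lower $V$ and upper $\rho$ indices minus the number of its lower $\rho$ and
upper $V$ indices. We call the quantity {\it aligned} if each component of weight
$w$ belongs to $\cO_{-w}$. By (\ref{rules}), products, contractions and partial
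derivatives of aligned quantities are aligned.

The metric (\ref{gnc}) is aligned precisely when $\alpha$, $\beta_A$ and
$\mu_{AB}$ belong to $\cO_0$, and we then call the horizon aligned. Such a horizon
satisfies (\ref{bc}). The volume element $\sqrt{-g}=\sqrt\mu$ is then in $\cO_0$,
and the inverse metric, whose non-zero components are
\be\label{inverse}
g^{V\rho}=1,\quad g^{\rho\rho}=\rho^2(\beta^A\beta_A-\alpha)=:h,\quad
g^{\rho A}=-\rho\beta^A,\quad g^{AB}=\mu^{AB},
\ee
is aligned. So are the Christoffel symbols and the curvature. Hence {\it at an
aligned horizon every natural tensor is aligned, and so is every tensor built from
natural tensors and covariant derivatives of an aligned variation $\delta g$. On
$\Delta$ their components of positive weight vanish, and their components of
weight zero do not depend on $V$.}

A Killing horizon with constant $\kappa$ is aligned, since $\alpha,\beta,\mu$ then
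depend only on $x$ and $r=\rho(1+\kappa V)$. In Section \ref{sec:inv} we show that
alignment is equivalent to the covariant condition stated in case (G). Until
then, case (G) means that the horizon is assumed to be aligned.

Part of the conclusion holds without alignment. On a cut $V=V_0$ of any WIH, the
derivatives of $g$ up to second order involve only $q$, $\hat\omega$ and the
values on that cut of $\mu^{(1)}$, $\pa_V\mu^{(1)}$, $\mu^{(2)}$, $\beta^{(1)}$,
$\alpha^{(0)}$. An aligned metric can be chosen with the same values, and likewise
for variations. Therefore {\it on every WIH, and for variations of (\ref{gnc})
preserving (\ref{bc}), the components of positive weight still vanish if they
contain at most two derivatives of $g$ and of $\delta g$.} This will suffice in
case (L).

\subsection{The field equations and the zeroth law}\label{sec:zeroth}

Put $K_{AB}=\frac12\pa_V\mu_{AB}$ and $\bar K_{AB}=\frac12\pa_\rho\mu_{AB}$, with
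traces $K$ and $\bar K$. Put also $b_A=\rho\beta_A$ and
$p_A=\frac12\pa_\rho b_A-\bar K_{AB}b^B$. Let $D$ and $\hat R_{ABCD}$ be the
connection and curvature of $\mu$. The standard expressions for the Ricci tensor
of (\ref{gnc}) can be written as
\begin{align}
R_{AB}={}&\hat R_{AB}-(\pa_V+K)\bar K_{AB}
+(\pa_\rho+\bar K)\big(D_{(A}b_{B)}-K_{AB}-h\bar K_{AB}\big)-2p_Ap_B\nonumber\\
&+D_C(b^C\bar K_{AB})
+2\bar K^C{}_{(A}\big(2K_{B)C}-D_{|C|}b_{B)}+h\bar K_{B)C}\big),\label{RAB}\\
R_{V\rho}={}&\tfrac12(\pa_\rho+\bar K)\big(\pa_\rho(\rho^2\alpha)-b^A\pa_\rho b_A\big)
+\tfrac12D^A\pa_\rho b_A-\pa_V\bar K-K^{AB}\bar K_{AB},\\
R_{\rho A}={}&(\pa_\rho+\bar K)p_A+D^B\bar K_{AB}-D_A\bar K,\label{RrA}\\
R_{\rho\rho}={}&-\pa_\rho\bar K-\bar K^{AB}\bar K_{AB}.\label{Rrr}
\end{align}
On a NEH one also has
\be\label{RVA}
R^{(0)}_{VA}=-\tfrac12\pa_V\beta^{(0)}_A .
\ee
We say that $\mu^{(k)}$, $\alpha^{(k-1)}$ and $\beta^{(k)}$ form the {\it level}
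$k$ of the metric. Since $K_{AB}=O(\rho)$, $b_A=O(\rho)$ and $h=O(\rho^2)$,
equations (\ref{RAB})--(\ref{RrA}) give, for $k\geq1$,
\begin{align}
R^{(k-1)}_{AB}&=-k\,\pa_V\mu^{(k)}_{AB}+(\text{terms in the levels}<k),\label{r1}\\
R^{(k-1)}_{V\rho}&=\tfrac12k(k+1)\,\alpha^{(k-1)}+(\text{terms in $\mu^{(k)}$ and the levels}<k),\label{r2}\\
R^{(k-1)}_{\rho A}&=\tfrac12k(k+1)\,\beta^{(k)}_A+(\text{terms in $\mu^{(k)}$ and the levels}<k).\label{r3}
\end{align}

Suppose that $U_{ab}=R_{ab}-\frac{2\Lambda}{N}g_{ab}$ is aligned for some constant
$\Lambda$. We show by induction on the level that $\mu^{(k)}$, $\alpha^{(k)}$ and
$\beta^{(k)}$ are polynomials in $V$ of degree at most $k$. At level $0$ this
follows from the NEH condition and (\ref{RVA}).

Assume it for the levels below $k$. Let $g'$ be the metric obtained from $g$ by
keeping only those levels. It is aligned, hence so is its tensor $U'$. By
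(\ref{r1}),
\[
-k\,\pa_V\mu^{(k)}_{AB}=(U_{AB}-U'_{AB})^{(k-1)} .
\]
The right hand side has degree at most $k-1$, so $\mu^{(k)}$ has degree at most
$k$. Now include $\mu^{(k)}$ in $g'$, which remains aligned. By (\ref{r2}) and
(\ref{r3}),
\[
\tfrac12k(k+1)\alpha^{(k-1)}=(U_{V\rho}-U'_{V\rho})^{(k-1)},\qquad
\tfrac12k(k+1)\beta^{(k)}_A=(U_{\rho A}-U'_{\rho A})^{(k-1)} .
\]
These components have weights $0$ and $-1$, so the degrees are at most $k-1$ and
$k$. This completes the induction. Thus {\it a NEH is aligned whenever $U_{ab}$
is aligned.}

In case (E) the field equations are
\be\label{eom}
Z_{ab}:=U_{ab}-\lambda H_{ab}(g)=0,
\ee
where $H_{ab}$ is a natural tensor. Suppose that $g$ is aligned modulo
$\lambda^m$ with $m<n$, which is an empty assumption for $m=0$. Then $\lambda
H_{ab}$, and hence $U_{ab}$, is aligned modulo $\lambda^{m+1}$. The preceding
argument, read modulo $\lambda^{m+1}$, shows that $g$ is aligned modulo
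$\lambda^{m+1}$. So $g$ is aligned. The same reasoning applies to $g+t\,\delta g$
modulo $t^2$, for any linearized solution preserving (\ref{gnc}) and the NEH
condition.

The double induction also determines the leading coefficients. Equations
(\ref{r1})--(\ref{r3}) express those of level $k$ through those of lower levels
and those of lower order in $\lambda$. No integration constant enters, because
for $k\geq1$ the coefficient of $V^k$ in $\mu^{(k)}$ is fixed by $\pa_V\mu^{(k)}$.
After finitely many steps each leading coefficient is expressed through level
$0$.

Finally, $\pa_V\beta^{(0)}=0$ means that $l\lrcorner d\omega=0$. By the Cartan
formula this is the zeroth law
\be\label{zeroth}
d\kappa=\Lie_l\omega .
\ee
In summary, {\it in case (E) every NEH is aligned, and so are its linear
perturbations through NEH's in the gauge (\ref{gnc}). The zeroth law
(\ref{zeroth}) holds for every null normal, and (\ref{l}) defines a WIH for every
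value of $\kappa$ such that $1+\kappa V>0$ on $\Delta$. On $\Delta$, each weight
zero component of a natural tensor is a universal local function of $q$ and
$\hat\omega$.}

\subsection{Free data}\label{sec:free}

The higher derivative terms do not overdetermine the horizon. Choose $q$ and
$\hat\omega$ arbitrarily. At $V=0$ choose $\mu^{(1)}$ and the trace-free parts of
$\mu^{(k)}$, $k\geq2$. Order by order in $\lambda$, the equation
$Z_{\rho\rho}|_{V=0}=0$ fixes the remaining traces through (\ref{Rrr}). The
equations $Z_{AB}=Z_{V\rho}=Z_{\rho A}=0$ then determine all the levels through
(\ref{r1})--(\ref{r3}). The result is aligned, so $Z_{VA}$ and $Z_{VV}$ vanish on
$\Delta$.

Diffeomorphism invariance gives $\nabla^aZ_{ab}=\frac12\nabla_bZ^a{}_a$, which now
reads
\be
\pa_a\big(\sqrt\mu\,g^{ac}Z_{cb}\big)=\tfrac12\sqrt\mu\,h\,\pa_bZ_{\rho\rho}.
\ee
For $b=\rho$ this says that the lowest non-zero Taylor coefficient of
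$Z_{\rho\rho}$ would be independent of $V$. It vanishes at $V=0$, so
$Z_{\rho\rho}=0$. The other components give in turn
$\pa_\rho(\sqrt\mu\,Z_{VA})=0$ and $\pa_\rho(\sqrt\mu\,Z_{VV})=0$, so that
$Z_{ab}=0$. Hence, {\it as Taylor series at $\Delta$, solutions with a NEH in case
(E) have the same free data as in Einstein gravity.} For general data $l$ is not
a Killing vector.

\section{The phase space of vacuums admitting WIH}\label{sec:phase}

As in \cite{KLP}, we consider a region $M$ bounded by $\Delta$ and by two
space-like surfaces $M_0$, $M_1$, which meet $\Delta$ at $v=0$ and $v=1$. In the
quasi-local case the two surfaces are compact and share their outer boundary. If
they extend to infinity, we assume fall-off conditions under which the symplectic
integrals converge and no flux escapes there.

We fix coordinates $(v,r,x)$ near $\Delta$, with $r\geq0$ in $M$. The phase space
$\Ph$ consists of the solutions, smooth in a neighborhood of $M$, which near
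$\Delta$ have the form (\ref{wih}) with constant $\kappa$ and satisfy (\ref{bc}).
In case (G) they are also required to be aligned. The form (\ref{wih}) is only a
choice of gauge, and $\kappa$, $q$, $\hat\omega$ all vary over $\Ph$. Tangent
vectors are the linearized solutions obeying the linearized boundary conditions.

The field equation tensor $E^{ab}$ and the symplectic potential $\Theta^a$ are
defined by
\be\label{var}
\delta(\sqrt{-g}\,L)=\sqrt{-g}\,E^{ab}\delta g_{ab}+\pa_a\Theta^a(\delta g).
\ee
Let $P^{abcd}$ be the variational derivative of $L$ with respect to $R_{abcd}$,
regarded as an independent field. We use the following result of Iyer and Wald
(\cite{IW}, Lemma 3.1 and Proposition 4.1; see \cite{IW2} for the off-shell form).
One can choose a covariant $\Theta^a$ and a natural tensor $W^{ab}{}_c$,
antisymmetric in $a,b$, such that for every metric and every vector field $\xi$
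\begin{gather}
\Theta^a(\Lie_\xi g)-\sqrt{-g}\,\big(L\,\xi^a-2E^a{}_b\,\xi^b\big)=\pa_bQ^{ab}[\xi],\label{noether}\\
Q^{ab}[\xi]=\sqrt{-g}\,\big(-2P^{abcd}\nabla_c\xi_d+W^{ab}{}_c\,\xi^c\big).\label{Q}
\end{gather}
We fix such a choice. In case (L),
\be
L=\sum_mc_mL_{(m)},\qquad
L_{(m)}=2^{-m}\,\delta^{a_1b_1\dots a_mb_m}_{c_1d_1\dots c_md_m}
R^{c_1d_1}{}_{a_1b_1}\cdots R^{c_md_m}{}_{a_mb_m},
\ee
the tensor $P^{abcd}$ is divergence free. We then take
$\Theta^a=2\sqrt{-g}\,P^{abcd}\nabla_d\delta g_{bc}$ and $W=0$, so that $P$, $E$
and $\Theta$ contain at most second derivatives. In all three cases, therefore,
the components of positive weight of $P$, $W$ and $E$ vanish on $\Delta$.

Write $\oint$ for the integral with $d^Nx$ over a cut $v={\rm const}$. The Wald
entropy of the cut is
\be\label{S}
S=\oint\sqrt q\,s,\qquad s=-8\pi P^{V\rho V\rho}\big|_\Delta .
\ee
In cases (E) and (G), $s$ does not depend on $V$ because it has weight zero. In
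case (L) we compute it. On a NEH the Gauss equation and the definition of
$\omega$ give
\be\label{gauss}
R^{CD}{}_{AB}=\hat R^{CD}{}_{AB},\qquad R^{\rho C}{}_{AB}=0,\qquad R^{V\rho}{}_{AB}=F_{AB}.
\ee
In $P^{V\rho}{}_{cd}$ the antisymmetry of the Kronecker symbol forces all lower
indices of the curvature factors to be tangent to the cut. If $cd=V\rho$, the
same holds for their upper indices. If $cd=AB$, their upper indices include $V$
and $\rho$, and by (\ref{gauss}) these must sit on the same factor. Hence
\be\label{PL}
P^{V\rho}{}_{V\rho}=\tfrac12\sigma,\quad P^{V\rho AB}=\hat P^{ABCD}F_{CD},\qquad
\sigma=\sum_mm\,c_m\hat L_{(m-1)},\quad
\hat P^{ABCD}=\frac{\pa\sigma}{\pa\hat R_{ABCD}},
\ee
where $\hat L_{(m)}$ are the Lovelock scalars of $q$. So $s=4\pi\sigma$, which is
the Jacobson--Myers density \cite{JM}. In every case $S$ is independent of $v$.

Next we evaluate $Q^{vr}=Q^{V\rho}$ for a vector field such that, on $\Delta$,
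\be\label{vertical}
\xi=f\,\pa_V,\qquad(\Lie_\xi g)_{V\rho}=0 .
\ee
The 1-form $\xi_a$ pulls back to zero on $\Delta$, so
$\nabla_{[V}\xi_{A]}=\nabla_{[A}\xi_{B]}=0$ there. The components
$P^{V\rho\rho A}$ and $W^{V\rho}{}_V$ have weight one and vanish. The only
remaining term of (\ref{Q}) contains
$\nabla_{[V}\xi_{\rho]}=\nabla_V\xi_\rho=\pa_Vf$. Thus
\be\label{Qf}
Q^{vr}[\xi]=\frac1{2\pi}\sqrt q\,s\,\pa_Vf .
\ee
This applies to the fields $Y_f=f(V)\pa_V-\rho f'(V)\pa_\rho$. In particular
$l=Y_{1+\kappa V}$, so
\be\label{Ql}
\oint Q^{vr}[l]=\frac{\kappa S}{2\pi}.
\ee

We can now find the symplectic potential on $\Delta$. Regard a metric (\ref{wih})
as given by the number $\kappa$ and by $\alpha,\beta,\mu$ as functions of
$(V,\rho,x)$. Varying $\kappa$ changes the coordinate transformation. At fixed
$(v,r)$ we have $\pa_\kappa\rho=-v\rho$, while $f=\pa_\kappa V$ satisfies $df/dV=v$
by (\ref{Vv}). Therefore
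\be\label{split}
\delta g=\delta'g+\delta\kappa\,\Lie_{Y_f}g,\qquad f'=v,
\ee
where $\delta'g$ is the variation of (\ref{gnc}) at fixed $(V,\rho,x)$.

On $\Delta$, the component $\Theta^r(\delta'g)$ is proportional to
$\Theta^\rho(\delta'g)$. This has weight one and vanishes by Sections
\ref{sec:aligned} and \ref{sec:zeroth}. To the second term of (\ref{split}) we
apply (\ref{noether}). Since $Y_f^r=0$ and $E^\rho{}_V=0$ on $\Delta$,
\[
\Theta^r(\Lie_{Y_f}g)=-\pa_vQ^{vr}[Y_f]+\pa_AQ^{rA}[Y_f].
\]
By (\ref{Qf}), $\oint Q^{vr}[Y_f]=vS/2\pi$. We obtain
\be\label{Theta}
\oint\Theta^r(\delta g)=-\frac1{2\pi}\,S\,\delta\kappa .
\ee

The field equations entered only through alignment. So (\ref{Theta}) holds for
all aligned metrics (\ref{wih}), and in case (L) for all those satisfying
(\ref{bc}), whether or not they are solutions. These conditions are linear in
$\alpha,\beta,\mu$ as functions of $(V,\rho,x)$. Any two tangent vectors are
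therefore tangent to a two-parameter family on which (\ref{Theta}) holds, and we
may vary it again. For the pre-symplectic current
$j^a(\delta_1,\delta_2)=\delta_1\Theta^a(\delta_2g)-\delta_2\Theta^a(\delta_1g)$
this gives
\be
\oint j^r(\delta_1,\delta_2)=\frac1{2\pi}\big(\delta_1\kappa\,\delta_2S-\delta_2\kappa\,\delta_1S\big).
\ee

We define $\Om$ as the future directed flux of $j^a$ through $M_0$. Let $M_{v_0}$
be a surface with the same outer end which meets $\Delta$ at $v=v_0$. On $\Ph$ we
have $\pa_aj^a=0$. By the Stokes theorem, {\it in cases (E), (L) and (G), for
every $v_0$,}
\be\label{Omega}
\Om(\delta_1,\delta_2)=\int_{M_{v_0}}j^a(\delta_1,\delta_2)\,d\Sigma_a
-\frac{v_0}{2\pi}\big(\delta_1\kappa\,\delta_2S-\delta_2\kappa\,\delta_1S\big).
\ee
For Einstein gravity $s=4\pi C$, and the last term is the horizon term of
\cite{KLP}.

\section{Generating functions for diffeomorphisms}

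Assign to each point of $\Ph$ a vector field $X$ which vanishes outside a
neighborhood of $\Delta$ and which near $\Delta$ equals
\be\label{X}
X=c\,l-\phi^A(x)\,\pa_A .
\ee
The constant $c$ and the vector field $\phi$ on $\hat\Delta$ are arbitrary and may
depend on the point of $\Ph$. We put $\kappa^{(X)}=c\kappa$. The flow of $X$
preserves (\ref{wih}) and (\ref{bc}). By (\ref{l}) the field $X$ is aligned, so
$\Lie_Xg$ is aligned whenever $g$ is. Thus $\delta_Xg=\Lie_Xg$ is tangent to $\Ph$.
We ask when there is a function $H_X$ such that
\be\label{ham}
-\delta H_X=\Om(\delta_X,\delta)
\ee
for all tangent vectors $\delta$.

Vary (\ref{noether}) about a solution, keeping $\xi$ fixed. Using (\ref{var}) and
$\Lie_\xi\Theta^a=\pa_b(\xi^b\Theta^a)-\Theta^b\pa_b\xi^a$, one finds the usual
identity
\be\label{fund}
j^a(\delta,\delta_\xi)+2\sqrt{-g}\,\delta E^a{}_b\,\xi^b=\pa_bI^{ab},\qquad
I^{ab}=\delta Q^{ab}[\xi]+\xi^a\Theta^b-\xi^b\Theta^a .
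\ee
The value of $\Om(\delta_X,\delta)$ at a point of $\Ph$ depends only on the field
$X$ assigned to that point. We may therefore take this field as $\xi$. For
$\delta$ tangent to $\Ph$ we have $\delta E=0$, and integration over $M_0$ gives
\be
\Om(\delta_X,\delta)=\oint I^{vr}
=c\,\delta\!\oint Q^{vr}[l]+c\oint\Theta^r(\delta g)-\delta\!\oint Q^{vr}[\phi].
\ee
Insert (\ref{Ql}) and (\ref{Theta}). The terms with $\delta\kappa$ cancel, and we
are left with
\be\label{main}
\Om(\delta_X,\delta)=\frac{\kappa^{(X)}}{2\pi}\,\delta S+\delta J^{(\phi)},\qquad
J^{(\phi)}:=-\oint Q^{vr}[\phi],
\ee
where $\delta$ does not act on $\phi$.

\section{Angular momentum}

Take $c=0$ and a fixed $\phi$. By (\ref{main}), $J^{(\phi)}$ generates the
diffeomorphisms along $\phi$. We call it the {\it angular momentum} associated
with $\phi$. On $\Delta$, (\ref{gnc}) gives
\[
\nabla_{[V}\phi_{\rho]}=\hat\omega_A\phi^A,\qquad\nabla_{[V}\phi_{A]}=0,\qquad
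\nabla_{[A}\phi_{B]}=D_{[A}\phi_{B]} .
\]
Since $P^{V\rho\rho A}=0$ there,
\be\label{J}
J^{(\phi)}=-\oint\sqrt q\,\Big(\frac s{2\pi}\,\hat\omega_A\phi^A
-2P^{V\rho AB}D_A\phi_B+W^{V\rho}{}_A\,\phi^A\Big).
\ee
All the coefficients have weight zero. Hence in cases (E) and (G) $J^{(\phi)}$ is
independent of $v$, and in case (E) it is a local functional of $q$, $\hat\omega$
and $\phi$. For Einstein gravity only the first term survives, and we recover the
angular momentum of \cite{KLP}.

In case (L), (\ref{PL}) gives
\be\label{JL}
J^{(\phi)}=-2\oint\sqrt q\,\big(\sigma\,\hat\omega_A\phi^A-\hat P^{ABCD}F_{CD}\,D_A\phi_B\big),
\ee
which is again independent of $v$. Suppose that $\phi$ is a Killing vector of $q$.
Integrate the second term by parts, using $D_C\hat P^{ABCD}=0$ and
$D_CD_A\phi_B=-\hat R_{ABCE}\phi^E$. The result is
\be\label{JK}
J^{(\phi)}=-2\oint\sqrt q\,\big(\sigma q^{AB}-2\hat P^{CDEA}\hat R_{CDE}{}^B\big)\hat\omega_A\phi_B
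=-\frac1\pi\oint\frac{\delta S}{\delta q_{AB}}\,\hat\omega_A\phi_B .
\ee
Thus {\it in Lovelock gravity the angular momentum of an axially symmetric
horizon is obtained by contracting the variational derivative of its entropy with
$\hat\omega$ and $\phi$.}

For $L=C(R+\gamma L_{(2)})$ the tensor in brackets is $C(q^{AB}-4\gamma\hat
G^{AB})$, where $\hat G^{AB}$ is the Einstein tensor of $q$. The correction
vanishes for $N=2$, as expected of a topological term. It would not vanish if the
second term of (\ref{JL}) were omitted.

\section{Entropy as a generator of null translations}

Now take $\phi=0$. On the part of $\Ph$ where $\kappa\neq0$, the choice
$c=-2\pi/\kappa$ turns (\ref{main}) into (\ref{ham}) with $H_X=S$. So the Wald
entropy takes over the role of the area as the generator of null translations.

In case (E), Section \ref{sec:zeroth} shows that $S$ is a local functional of $q$
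and $\hat\omega$, although $P^{abcd}$ contains transversal derivatives of the
metric. Unlike the Lovelock entropy, it can depend on the rotation. Consider
\be
L=C\big(R+\lambda R_{ab}{}^{cd}R_{cd}{}^{ef}R_{ef}{}^{ab}\big),\qquad
P^{V\rho V\rho}=C\big(-\tfrac12+3\lambda R^{V\rho}{}_{ef}R^{V\rho ef}\big).
\ee
Only components of weight zero contribute on $\Delta$, so the last product equals
$F_{AB}F^{AB}-2(R^{V\rho}{}_{V\rho})^2$. At order $\lambda^0$, the equations
$R_{V\rho}=0=q^{AB}R_{AB}$ and (\ref{gauss}) give $R^{V\rho}{}_{V\rho}=\hat R/2$.
Hence, for every NEH in every dimension,
\be
S=4\pi C\oint\sqrt q\,\Big(1+3\lambda\big(\hat R^2-2F_{AB}F^{AB}\big)\Big)+O(\lambda^2).
\ee

\section{The first law}

Fix any finite set of vector fields $\phi_i$ on $\hat\Delta$. They need not
commute or preserve $q$. Put $J_i=J^{(\phi_i)}$ and take
$\phi=\sum_i\Omega^{(X)}_i\phi_i$ in (\ref{X}), where $c$ and $\Omega_i^{(X)}$ are
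functions on $\Ph$. We write $H_X=-H_\Delta$. If $X$ were continued to a time
translation at infinity, $H_X$ would acquire the asymptotic energy as an
additional term.

Comparing (\ref{ham}) with (\ref{main}), we reach our main result. {\it In each of
the cases (E), (L) and (G), the quantities $S$ and $J_i$ are conserved along the
horizon, and the vector field $\delta_X$ is Hamiltonian if and only if there is a
function $H_\Delta$ on $\Ph$ such that}
\be\label{first}
\delta H_\Delta=\frac{\kappa^{(X)}}{2\pi}\,\delta S+\sum_i\Omega_i^{(X)}\,\delta J_i .
\ee

Such an $H_\Delta$ is constant along every curve in $\Ph$ on which $S$ and the
$J_i$ are constant. Conversely, let $H_\Delta(S,J_i)$ be any smooth function. Then
\be
c=\frac{2\pi}\kappa\,\frac{\pa H_\Delta}{\pa S},\qquad
\Omega^{(X)}_i=\frac{\pa H_\Delta}{\pa J_i}
\ee
define a Hamiltonian evolution wherever $\kappa\neq0$. It extends to the extremal
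points whenever $c$ does, and there (\ref{first}) holds with $\kappa^{(X)}=0$. As
in \cite{KLP}, the horizon alone does not single out the function $H_\Delta$.

There is also a law for perturbations which destroy the isolation. Let $g\in\Ph$
be aligned, with $\kappa\neq0$. Let $\delta g$ preserve (\ref{wih}) and $\kappa$,
which is a gauge condition, but not necessarily (\ref{bc}). Let it be sourced by
matter, $2\delta E^{ab}=-T^{ab}$. Write $\psi$ for any of $\alpha,\beta_A,\mu_{AB}$.
Call an expression on $\Delta$ a {\it non-equilibrium term} if it is linear in the
quantities $\pa_V^i\delta\psi^{(k)}$ with $i>k$ and in their $D$-derivatives. Such
terms vanish wherever $\delta g$ is aligned.

Consider a weight one component of an expression which is linear in $\delta g$
and has aligned coefficients. On $\Delta$ it is a sum of terms $z\,\pa_V^iu$,
where $u$ is $\delta\psi^{(k)}$ or a $D$-derivative of it. The factor $\pa_V^iu$
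has weight $i-k$. So $z$ has weight $1-i+k$ and is a polynomial in $V$ of degree
at most $i-k-1$. Only terms with $i>k$ can therefore occur. This applies to
$\Theta^\rho$, and to the variation of the weight one terms dropped in
(\ref{Qf}). For $\xi=l$ we get
\be
\oint I^{V\rho}=\frac\kappa{2\pi}\,\delta S+(\text{non-equilibrium terms}).
\ee

Since $l$ is not a Killing vector, the current $j^\rho(\delta,\delta_l)$ in
(\ref{fund}) need not vanish. Its coefficients, however, are linear in $l(\psi)$
and its derivatives. From
\[
l(V^i\rho^k)=i\,V^{i-1}\rho^k+\kappa\,(i-k)\,V^i\rho^k
\]
we see that $l(\psi)\in\cO_{-1}$. The coefficients $z$ of $j^\rho$ thus have degree
at most $i-k-2$, and
\be
z\,\pa_V^iu=\pa_V\sum_{m=0}^{i-k-2}(-1)^m\,(\pa_V^mz)\,\pa_V^{\,i-1-m}u .
\ee
Each term of the sum has at least $k+1$ derivatives $\pa_V$ acting on $u$. Hence
$j^\rho(\delta,\delta_l)=\pa_VB$ with a non-equilibrium term $B$.

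Define $\delta S_{\rm dyn}=\frac{2\pi}\kappa\oint(I^{V\rho}+B)$ and integrate the
$\rho$ component of (\ref{fund}) over $\Delta$. We find that {\it $\delta S_{\rm
dyn}$ differs from $\delta S$ only by local non-equilibrium terms, and between any
two cuts $v=v_1$ and $v=v_2$}
\be\label{process}
\frac\kappa{2\pi}\Big(\delta S_{\rm dyn}(v_2)-\delta S_{\rm dyn}(v_1)\Big)
=\int_{v_1}^{v_2}dv\oint\sqrt q\;T_{ab}\,l^al^b .
\ee
This extends the physical process law of Hollands, Wald and Zhang \cite{HWZ} from
Killing horizons to aligned horizons, and so to every NEH of an effective theory.
The integration by parts is in the spirit of Wall's argument \cite{Wall}.

\section{Invariance of the construction}\label{sec:inv}

We first give alignment a covariant form. If a NEH is aligned, the components of
positive weight of all the tensors $\nabla^m{\rm Ric}$, $m\geq0$, vanish on
$\Delta$. Suppose conversely that they vanish. Then $\pa_V\beta^{(0)}=0$ by
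(\ref{RVA}). The only non-zero symbols $\Gamma^a_{Vb}$ on $\Delta$ are
$\Gamma^V_{VA}=-\frac12\beta_A$ and $\Gamma^A_{V\rho}=\frac12\beta^A$. Hence the
$V$-derivative of a weight $w$ component of $\nabla^m{\rm Ric}$ is a combination,
with $V$-independent coefficients, of weight $w+1$ components of
$\nabla^{m+1}{\rm Ric}$ and $\nabla^m{\rm Ric}$. By descending induction on $w$,
each weight $w$ component is a polynomial of degree at most $-w$ on $\Delta$.

So all $\nabla^m{\rm Ric}$ are aligned at order $\rho^0$. Assume that they are
aligned through order $\rho^{k-1}$. The induction of Section \ref{sec:zeroth},
with $\Lambda=0$, then controls the levels up to $k$. Consequently
$\Gamma^a_{\rho b}=\frac12g^{ac}\pa_\rho g_{cb}$ is aligned through order
$\rho^{k-1}$. Expressing $\pa_\rho\nabla^m{\rm Ric}$ through
$\nabla^{m+1}{\rm Ric}$ and $\Gamma^a_{\rho b}\nabla^m{\rm Ric}$, we see that all
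$\nabla^m{\rm Ric}$ are aligned through order $\rho^k$. Therefore {\it a NEH is
aligned if and only if the components of positive weight of the Ricci tensor and
of all its covariant derivatives vanish on it.} This condition refers only to the
null direction of $\Delta$, so it does not depend on the choice of $V$.

The entropy density is $s=-2\pi P^{abcd}\nu_{ab}\nu_{cd}$, where $\nu=dV\wedge
d\rho$ is the binormal of the cut. A change of cut adds to $\nu$ a combination of
the forms $dx^A\wedge d\rho$. These meet only components of $P$ of positive
weight. So $s$ is a function on $\hat\Delta$ which depends neither on the cut nor
on $l$. A rescaling of $V$ by a function on $\hat\Delta$ adds an arbitrary
gradient to $\hat\omega$, and this can remove $\hat\omega$ and its symmetrized
derivatives at any given point. In case (E), therefore, $s$ is a local function
of $q$ and $F$ alone.

The angular momentum involves more structure. Let $V'=e^uV+u_0$ be another affine
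parameter, where $u$ and $u_0$ are functions on $\hat\Delta$. Let $\phi'$ be the
extension of $\phi$ defined by the primed coordinates. For $\xi=\phi'$ the
$\rho'$ component of the left hand side of (\ref{noether}) vanishes on $\Delta$ by
weight counting. So the integral of $Q[\phi']$ is the same over all cuts. The
difference $\phi'-\phi$ satisfies (\ref{vertical}) with $\pa_Vf=-\phi^A\pa_Au$, and
(\ref{Qf}) gives
\be
J'^{(\phi)}-J^{(\phi)}=-\frac1{2\pi}\oint\sqrt q\;u\,D_A(s\,\phi^A).
\ee
Thus {\it $J^{(\phi)}$ is independent of $l$ and of the foliation if and only if
$\phi$ preserves the entropy density $\sqrt q\,s$.} This replaces the preservation
of the area element in \cite{KLP}. It holds in case (L) if $\phi$ preserves $q$,
and in case (E) if $\phi$ preserves $q$ and $F$.

One may add a divergence $\pa_aM^a$ to $\sqrt{-g}\,L$, or a term
$\pa_bN^{[ab]}(\delta g)$ to $\Theta^a$, with covariant $M$ and $N$. Up to a
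divergence, $Q^{V\rho}[\xi]$ then changes by multiples of $\xi^{[V}M^{\rho]}$ and
$N^{[V\rho]}(\Lie_\xi g)$ \cite{IW,JKM}. At an aligned horizon both vanish for the
boost $\xi=Y_V$, because $M^\rho$ has weight one and $\Lie_\xi g$ has no leading
coefficients. By (\ref{Qf}), $S$ is unambiguous. In case (E) the same holds for
$J^{(\phi)}$ if $\phi$ preserves $q$ and $\hat\omega$, since it then preserves all
the leading coefficients of $g$.

Finally, the extra condition in case (G) cannot simply be dropped. Take
$L=C(R+\gamma R^2)$ and the flat metric $g=2\,dVd\rho+\delta_{AB}dx^Adx^B$ with
toroidal cuts. The linearized equations are $\delta G_{ab}+(g_{ab}\Box-\pa_a\pa_b)
(2\gamma\,\delta R)=0$. They are solved by
\be
\delta g=\frac2N\big(V\delta_{AB}\,dx^Adx^B-\chi\,g\big),\qquad
\chi=\sum_{k\geq0}\frac{(m^2\rho/2)^k\,V^{k+1}}{k!\,(k+1)!},
\ee
with $m^2=N/(4\gamma(N+1))$. Indeed, the first term has no linearized curvature,
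while $\Box\chi=m^2\chi$ gives $2\gamma\,\delta R=\chi$ and $\delta
G_{ab}=(\pa_a\pa_b-g_{ab}\Box)\chi$. The surface $\rho=0$ stays null, with
$\delta q=0$, $\delta\hat\omega=0$ and $\delta\kappa=-2/N$ for $l=\pa_V$. It is
therefore weakly isolated to this order. Nevertheless $\delta s=4\pi CV$, so the
entropy is not conserved. The mode responsible is singular as $\gamma\to0$ and is
absent from the effective theory.

\section{Discussion and conclusions}

We have extended the Hamiltonian first law for rotating weakly isolated horizons
from Einstein gravity to general metric theories, in any dimension. The
time-dependent transversal derivatives of the metric drop out of the symplectic
flux and of the charges, because their growth in the affine parameter is bounded
by their boost weight. In effective theories this bound follows from the field
equations to all orders. The entropy and the angular momenta are then determined
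by $q$ and $\hat\omega$, whatever radiation is present near the horizon.

The results of case (E) are statements about power series in the coupling. The
existence of solutions with arbitrary horizon data was shown only for Taylor
series at $\Delta$. Matter entered only as a perturbing source. We have not
selected a preferred energy function for rotating horizons, and the
non-uniqueness of stationary black holes, which obstructs this choice in
\cite{KLP}, remains an obstacle here.

\end{document}
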